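\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gA}{\mathfrak{A}}
\newcommand{\cy}{\mathsf{c}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\pe}{\mathsf{p}}
\newcommand{\RPA}{\mathsf{RPA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\FPA}{\mathsf{FPA}}
\newcommand{\RDF}{\mathsf{Rdf}}
\DeclareMathOperator{\Sb}{Sb}
\DeclareMathOperator{\Uf}{Uf}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Substitutions without diagonals]{Substitutions without diagonals:\\ a short proof of $\RPA_\alpha=\PA_\alpha+\RDF_\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'eka, Gyenis and N\'emeti proved that a polyadic algebra of finite dimension $\alpha\ge3$ is representable whenever its substitution-free reduct is. We give a short proof directly from Halmos' axioms. The algebra is never completed and no diagonal elements are adjoined to it. Instead, the sequences whose ultrafilters are fixed by all replacements become the points of a new representation. The only outside result needed is the existence of $\omega$-saturated elementary extensions. The construction keeps finite bases finite.
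\end{abstract}

\maketitle

\section{What is known and what can be spared}\label{sec:intro}

The representable polyadic algebras, $\RPA_\alpha$, are the algebras of $\alpha$-ary relations that correspond to equality-free first-order logic with $\alpha$ variables. Besides the Boolean operations they have cylindrifications $\cy_{(\Gamma)}$ for the quantifiers and substitutions $\su_\sigma$ for changes of variables. Leaving out the substitutions gives the representable diagonal-free algebras, $\RDF_\alpha$.

In this paper $3\le\alpha<\omega$, and $T$ is the set of maps $\sigma:\alpha\to\alpha$.

Johnson \cite{J69} showed that neither of the two classes is finitely axiomatizable. In the presence of diagonal constants, the substitutions cannot even be finitely axiomatized over the remaining operations \cite{ANT}. Hajnal Andr\'eka, Zal\'an Gyenis and Istv\'an N\'emeti discovered that without the diagonals they can, and that Halmos' axioms suffice \cite[Theorem 1.1]{AGN}.

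\begin{theorem}[$\su_\sigma$ over $\cy_{(\Gamma)}$]\label{thm:main}
An algebra $\gA=\langle A,+,-,\cy_{(\Gamma)},\su_\sigma\rangle_{\Gamma\subseteq\alpha,\sigma\in T}$ belongs to $\RPA_\alpha$ if and only if $\langle A,+,-,\cy_{(\Gamma)}\rangle_{\Gamma\subseteq\alpha}\in\RDF_\alpha$ and $\gA$ satisfies, for all $\Gamma\subseteq\alpha$ and $\sigma,\tau\in T$,
\begin{align}
&\su_\sigma(a+b)=\su_\sigma a+\su_\sigma b,\quad \su_\sigma(-a)=-\su_\sigma a,\label{P1}\\
&\su_{\sigma\circ\tau}a=\su_\sigma\su_\tau a,\quad \su_{Id}\,a=a,\label{P2}\\
&\su_\sigma\cy_{(\Gamma)}a=\su_\tau\cy_{(\Gamma)}a\quad\text{if $\sigma$ and $\tau$ agree outside $\Gamma$},\label{P3}\\
&\cy_{(\Gamma)}\su_\sigma a=\su_\sigma\cy_{(\sigma^{-1}\Gamma)}a\quad\text{if $\sigma$ is one-one on $\sigma^{-1}\Gamma$}.\label{P4}
\end{align}
\end{theorem}

Our aim is a simpler proof of this theorem. We also recover the two refinements given in \cite{AGN}. Let $[i/j]\in T$ send $i$ to $j$ and fix everything else; for $i\ne j$ it is called a \emph{replacement}. Let $[i,j]$ be the transposition of $i$ and $j$. The operations $\cy_{(\{i\})}$, $\su_{[i/j]}$ and $\su_{[i,j]}$ are written $\cy_i$, $\su_{ij}$ and $\pe_{ij}$.

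\begin{theorem}[$\su_{ij}$ over $\cy_i$]\label{thm:cs}
An algebra $\gA=\langle A,+,-,\cy_i,\su_{ij}\rangle_{i,j<\alpha}$ is representable if and only if $\langle A,+,-,\cy_i\rangle_{i<\alpha}$ is representable and $\gA$ satisfies, for all $i,j,k<\alpha$,
\begin{align}
&\su_{ij}(a+b)=\su_{ij}a+\su_{ij}b,\quad \su_{ij}(-a)=-\su_{ij}a,\quad \su_{ii}a=a,\label{R1}\\
&\su_{ij}\cy_ia=\cy_ia,\quad \cy_i\su_{ij}a=\su_{ij}a\quad\text{if }i\ne j,\label{R2}\\
&\su_{ij}\cy_ka=\cy_k\su_{ij}a\quad\text{if }k\notin\{i,j\},\label{R3}\\
&\su_{ij}\su_{kj}a=\su_{ij}\su_{ki}a.\label{R4}
\end{align}
\end{theorem}

\begin{theorem}[$\pe_{ij}$ over $\cy_i,\su_{ij}$]\label{thm:csp}
An algebra $\gA=\langle A,+,-,\cy_i,\su_{ij},\pe_{ij}\rangle_{i,j<\alpha}$ is representable if and only if $\langle A,+,-,\cy_i,\su_{ij}\rangle_{i,j<\alpha}$ is representable, the $\pe_{ij}$ are Boolean endomorphisms, and $\gA$ satisfies, for distinct $i,j,k<\alpha$,
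\begin{align}
&\pe_{ii}a=\pe_{ij}\pe_{ij}a=a,\quad \pe_{ij}a=\pe_{ji}a,\quad \pe_{ij}\pe_{ik}a=\pe_{jk}\pe_{ij}a,\label{T1}\\
&\pe_{ij}\su_{ji}a=\su_{ij}a.\label{T2}
\end{align}
\end{theorem}

Each of these two lists differs at one point from the list displayed in \cite[Theorems 1.2, 1.3]{AGN}. The Appendix shows that both changes are necessary.

There are two proofs of Theorem~\ref{thm:main} in \cite{AGN}: the authors' own, and a shorter one in their appendix, due to their referee. Both pass to a canonical extension using Goldblatt's results \cite{Gol}, adjoin diagonal elements by a theorem of Pinter \cite{Pin}, and then compute in the resulting cylindric algebra. Both represent the replacements by an infinite enlargement of the base and a transfinite back-and-forth construction, and the permutations by a second enlargement. Both return to Halmos' axioms through the term equivalence of Sain and Thompson \cite{ST}. Of all this, only the second enlargement remains in our proof of Theorem~\ref{thm:main}.

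We view a representation as a labelling of sequences by ultrafilters, and make it saturated. Let $V$ be the set of sequences whose labels are fixed by all replacements. An $\alpha$-sequence of elements of $V$ is a square matrix, and we give it the label of its main diagonal. This already represents the replacements. One further formula, \eqref{eq:L} below, represents the permutations.

Several of the ideas have earlier sources. Treating replacements first and permutations second follows \cite{AGN}, and so does the use of a sum in a finite group \cite[Lemma 6.5]{AGN}. Formula \eqref{eq:L} is a pointwise variant of the constructions in \cite[Section 6 and Theorem A.3]{AGN}; in this form it needs no diagonals, and the Boolean operations need no checking. Labellings by ultrafilters are familiar as ultrafilter networks, see \cite{BH}. The appeal to saturation is standard, and is the usual model-theoretic route to canonicity, cf.\ \cite[Chapter 3]{HH}. Our fixed ultrafilters play the role of Pinter's diagonals. For algebras that do have diagonals, sequences lying in all of them are used in a similar way to adjust a diagonal-free representation in work going back to \cite{J69}; see \cite[Section 5.1]{HMT} and \cite{Hod}. The new step is to obtain such sequences straight from the substitution axioms, in Lemmas~\ref{lem:local} and~\ref{lem:onto}.

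Section~\ref{sec:labels} introduces labellings. Section~\ref{sec:repl} deals with replacements and proves Theorem~\ref{thm:cs}. Section~\ref{sec:perm} deals with permutations and proves Theorems~\ref{thm:main} and~\ref{thm:csp}.

\section{Preparing the ground}\label{sec:labels}

Let $U$ be a nonempty set. For $s\in{}^\alpha U$, the sequence $s(i/u)$ has $u$ in place $i$ and agrees with $s$ elsewhere. We write composition by juxtaposition: $s\sigma=s\circ\sigma$ and $\sigma\tau=\sigma\circ\tau$. Thus $s[i/j]=s(i/s_j)$. The \emph{full set algebra with base $U$} is the Boolean algebra $\Sb({}^\alpha U)$ of all subsets of ${}^\alpha U$, with the operations
\begin{align*}
\mathrm C_{(\Gamma)}X&=\{s: s\text{ agrees outside $\Gamma$ with a member of }X\},\\
\mathrm S_\sigma X&=\{s:s\sigma\in X\}.
\end{align*}
An algebra of any of the similarity types above is \emph{representable} if it embeds into a product of the corresponding reducts of full set algebras. This defines $\RPA_\alpha$ and $\RDF_\alpha$. In $\RDF_\alpha$ we have $\cy_i0=0$ and $a\le\cy_ia=\cy_i\cy_ia$, and $\cy_{(\Gamma)}$ is the composite of the $\cy_i$ with $i\in\Gamma$ (the identity if $\Gamma=\emptyset$). So it makes no difference whether the $\cy_i$ or the $\cy_{(\Gamma)}$ are taken as basic.

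Full set algebras satisfy \eqref{P1}--\eqref{P4}. The first three are immediate. For \eqref{P4}, note that as $r$ ranges over the sequences agreeing with $s$ outside $\Gamma$, the sequence $r\sigma$ ranges over all those agreeing with $s\sigma$ outside $\sigma^{-1}\Gamma$.

Over $\RDF_\alpha$, equations \eqref{P1}--\eqref{P4} imply \eqref{R1}--\eqref{R4}. Indeed, \eqref{R1} is contained in \eqref{P1} and \eqref{P2}. The first half of \eqref{R2} is \eqref{P3} with $\tau=Id$. Its second half and \eqref{R3} are \eqref{P4} with $\Gamma=\{i\}$ and $\Gamma=\{k\}$. Finally, \eqref{R4} follows from \eqref{P2}, since $[i/j][k/j]=[i/j][k/i]$. Equations \eqref{T1} and \eqref{T2} follow from \eqref{P2} in the same way. This proves the ``only if'' parts of all three theorems.

From now on $\gA$ is an algebra whose Boolean operations and cylindrifications form a member of $\RDF_\alpha$, and $\Uf(\gA)$ is the set of its Boolean ultrafilters.

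\begin{definition}
A \emph{labelling with base $U$} is a map $t:{}^\alpha U\to\Uf(\gA)$ such that for all $s\in{}^\alpha U$, $i<\alpha$ and $a\in A$,
\begin{equation}\label{C}
\cy_ia\in t(s)\iff a\in t(s(i/u))\text{ for some }u\in U.\tag{C}
\end{equation}
A labelling $t'$ \emph{covers} $t$ if $\ran t\subseteq\ran t'$. When $\su_\sigma$ is a Boolean endomorphism of $\gA$ and $p\in\Uf(\gA)$, we put
\[
p\sigma=\{a\in A:\su_\sigma a\in p\}\in\Uf(\gA),
\]
and we say that $t$ \emph{respects} $\sigma$ if $t(s\sigma)=t(s)\sigma$ for all $s$.
\end{definition}

The right side of \eqref{C} does not involve $s_i$. Hence
\begin{equation}\label{closed}
\text{if }\cy_ib=b,\text{ then}\quad b\in t(s)\iff b\in t(s(i/u)).
\end{equation}

The rule $s\in h(a)\iff a\in t(s)$ matches the maps $t:{}^\alpha U\to\Uf(\gA)$ with the Boolean homomorphisms $h:A\to\Sb({}^\alpha U)$. Condition \eqref{C} says that $h$ preserves the cylindrifications, and $t$ respects $\sigma$ exactly when $h$ takes $\su_\sigma$ to $\mathrm S_\sigma$. By our assumption on $\gA$, each $a\ne0$ has $h(a)\ne\emptyset$ for some labelling, and this stays true for any labelling that covers it. Taking the product over all $a\neq0$, we see that
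\begin{equation}\label{goal}
\parbox{0.8\textwidth}{$\gA$ is representable if every labelling is covered by one that respects each $\sigma$ for which $\su_\sigma$ is an operation of $\gA$.}\tag{$*$}
\end{equation}

Call a labelling $t$ \emph{saturated} if the following holds for all $s$, $i$ and $p\in\Uf(\gA)$: if $\cy_ia\in t(s)$ for every $a\in p$, then $p=t(s(i/u))$ for some $u$.

\begin{lemma}\label{lem:sat}
Every labelling is covered by a saturated one.
\end{lemma}

\begin{proof}
Every first-order structure has an $\omega$-saturated elementary extension, that is, one in which each finitely satisfiable set of formulas in one variable, with finitely many parameters altogether, is realized \cite[Section 5.1]{CK}. Given a labelling with homomorphism $h$, take such an extension $\langle U',h'(a)\rangle_{a\in A}$ of the relational structure $\langle U,h(a)\rangle_{a\in A}$. That $h$ preserves $+$, $-$ and the $\cy_i$ is expressed by first-order sentences, so $h'$ preserves them too. Its labelling $t'$ extends the given one.

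Suppose that $\cy_ia\in t'(s)$ for every $a\in p$. The conditions $s(i/u)\in h'(a)$ on $u$, for $a\in p$, are finitely satisfiable, by \eqref{C} and because $p$ is closed under meets. For a $u$ satisfying all of them we have $p\subseteq t'(s(i/u))$. Both sides are ultrafilters, so they are equal.
\end{proof}

\section{Replacements are finitely axiomatizable over cylindrifications}\label{sec:repl}

By \eqref{goal}, the next theorem completes the proof of Theorem~\ref{thm:cs}.

\begin{theorem}\label{thm:repl}
If $\gA$ satisfies \eqref{R1}--\eqref{R4}, then every labelling is covered by one that respects all replacements.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sat} we may start from a saturated labelling $t$, with base $U$. Put
\[
E_{ij}=\{s\in{}^\alpha U: t(s)[i/j]=t(s)\},\qquad V=\bigcap_{i,j<\alpha}E_{ij}.
\]
We shall use that $\su_{ij}\su_{ij}=\su_{ij}$, which is the case $k=i$ of \eqref{R4}.

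\begin{lemma}\label{lem:local}
If $s\in E_{ij}$ and $r\in{}^\alpha U$ agrees with $s$ at $i$ and $j$, then $r\in E_{ij}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Otherwise there is an $a\in t(r)$ with $\su_{ij}a\notin t(r)$. Then $b=a\cdot-\su_{ij}a$ lies in $t(r)$, and $\su_{ij}b=0$. Let $\Gamma=\alpha\smallsetminus\{i,j\}$. By \eqref{C} we have $\cy_{(\Gamma)}b\in t(s)$, so $s\in E_{ij}$ gives $\su_{ij}\cy_{(\Gamma)}b\in t(s)$. But $\su_{ij}\cy_{(\Gamma)}b=\cy_{(\Gamma)}\su_{ij}b=0$ by \eqref{R3}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:onto}
For all $i<\alpha$ and $u\in U$ there is a $v\in V$ with $v_i=u$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:onto}]
For $j\ne i$, any sequence $s$ can be moved into $E_{ji}$ by changing its $j$th entry. To see this, let $p=t(s)[j/i]$. If $a\in p$, then $\cy_ja\in t(s)$, because $\su_{ji}a\le\su_{ji}\cy_ja=\cy_ja$. By saturation, $p=t(s(j/u'))$ for some $u'$. As $p[j/i]=p$, we have $s(j/u')\in E_{ji}$.

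Start with the constant sequence $u$ and make this move for each $j\ne i$ in turn. By Lemma~\ref{lem:local}, no move undoes an earlier one. We arrive at a sequence $v$ with $v_i=u$ whose label $q$ satisfies $q[j/i]=q$ for all $j<\alpha$, the case $j=i$ being trivial. Now \eqref{R4} gives, for all $j,k<\alpha$,
\[
q[k/j]=(q[j/i])[k/j]=(q[j/i])[k/i]=q .
\]
Thus $v\in V$.
\end{proof}

We take $V$ as the new base. For $x\in{}^\alpha V$ define
\[
\delta(x)=\langle x_0(0),x_1(1),\dots,x_{\alpha-1}(\alpha-1)\rangle,\qquad \ell(x)=t(\delta(x)).
\]
We have $\delta(x(i/v))=\delta(x)(i/v_i)$, and by Lemma~\ref{lem:onto} the entry $v_i$ ranges over all of $U$ as $v$ ranges over $V$. So $\ell$ inherits \eqref{C} from $t$. By the same lemma $\delta$ is onto ${}^\alpha U$, so $\ell$ covers $t$.

Let $i\ne j$ and $y=x[i/j]$. Since $y_i=y_j=x_j$, the sequence $\delta(y)$ agrees at $i$ and $j$ with the sequence $x_j\in E_{ij}$. Lemma~\ref{lem:local} gives $\ell(y)=\ell(y)[i/j]$. Also $\ell(y)[i/j]=\ell(x)[i/j]$ by \eqref{closed}, because $x$ and $y$ agree outside $i$ and $\cy_i\su_{ij}a=\su_{ij}a$. Hence $\ell$ respects $[i/j]$.
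\end{proof}

\section{All substitutions are finitely axiomatizable over cylindrifications}\label{sec:perm}

Call $\sigma\in T$ \emph{singular} if it is not a permutation. We need a classical fact due to Howie \cite{How}, and include its proof.

\begin{lemma}\label{lem:howie}
Every singular $\sigma\in T$ is a product of replacements.
\end{lemma}

\begin{proof}
Choose a point in each nonempty fibre of $\sigma$, and let $\varepsilon$ send each $i$ to the chosen point of its fibre. Then $\varepsilon$ is the nonempty product of the $[i/\varepsilon(i)]$ with $\varepsilon(i)\ne i$, and $\sigma=\pi\varepsilon$ for some permutation $\pi$. So it suffices to show that if $\tau$ is a nonempty product of replacements, then so is $[i,j]\tau$. Pick $k\notin\ran\tau$. If $k\in\{i,j\}$, say $k=j$, then $[i,j]\tau=[i/j]\tau$. Otherwise $[i,j]\tau=[k/j][j/i][i/k]\tau$.
\end{proof}

By \eqref{goal}, the next theorem completes the proof of Theorem~\ref{thm:main}.

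\begin{theorem}\label{thm:perm}
If $\gA$ satisfies \eqref{P1}--\eqref{P4}, then every labelling is covered by one that respects all $\sigma\in T$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:repl} we may start from a labelling $\ell$, with base $V$, that respects the replacements. By \eqref{P2} we have $(p\sigma)\tau=p(\sigma\tau)$ and $p\,Id=p$ for ultrafilters $p$. So $\ell$ respects all singular maps, by Lemma~\ref{lem:howie}. It follows that
\begin{equation}\label{eq:rep}
\ell(x\sigma)=\ell(x)\sigma\quad\text{for every $\sigma\in T$, if $x$ has a repeated entry.}
\end{equation}
Indeed, $x=x\rho$ for some replacement $\rho$, and $\rho\sigma$ is singular, so $\ell(x\sigma)=\ell(x\rho\sigma)=\ell(x)\rho\sigma=\ell(x\rho)\sigma=\ell(x)\sigma$.

Only the rearrangements of a repetition-free sequence can still have conflicting labels. We shall keep the label of one rearrangement and compute the others from it. The base is enlarged so that every rearrangement gets its turn.

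Let $W$ be the group of integers modulo $\alpha!$. The new base is $V\times W$. We write its $\alpha$-sequences as pairs $(x,w)\in{}^\alpha V\times{}^\alpha W$, so that $(x,w)\sigma=(x\sigma,w\sigma)$. For each orbit $O=\{x\pi:\pi\text{ a permutation}\}$ in ${}^\alpha V$, fix a surjection $e_O:W\to O$, and put
\[
z(x,w)=e_O(w_0+\dots+w_{\alpha-1})\qquad\text{for }x\in O.
\]
This rearrangement of $x$ has two evident properties:
\begin{itemize}
\item[(a)] $z(x\pi,w\pi)=z(x,w)$ for every permutation $\pi$;
\item[(b)] for all $x$, $w$ and $i$ there is an $n\in W$ with $z(x,w(i/n))=x$.
\end{itemize}
Now define
\begin{equation}\label{eq:L}
L(x,w)=\ell(z)\pi,\quad\text{where $z=z(x,w)$ and $\pi$ is a permutation with $x=z\pi$.}
\end{equation}
If $x$ is repetition-free, then $\pi$ is unique. Otherwise $\ell(z)\pi=\ell(x)$ for every choice of $\pi$, by \eqref{eq:rep}. So $L$ is well defined, and
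\begin{equation}\label{eq:same}
L(x,w)=\ell(x)\quad\text{if $x$ has a repeated entry or $z(x,w)=x$.}
\end{equation}
In particular $\ran\ell\subseteq\ran L$, by (b).

\smallskip
\emph{$L$ respects every $\sigma\in T$.} Let $z$ and $\pi$ be as in \eqref{eq:L}. If $\sigma$ is a permutation, then (a) and $x\sigma=z\pi\sigma$ give $L(x\sigma,w\sigma)=\ell(z)\pi\sigma=L(x,w)\sigma$. If $\sigma$ is singular, then so is $\pi\sigma$, and $x\sigma$ has a repeated entry. Hence
\[
L(x\sigma,w\sigma)=\ell(x\sigma)=\ell(z\pi\sigma)=\ell(z)\pi\sigma=L(x,w)\sigma .
\]

\emph{$L$ satisfies \eqref{C}.} Given $i$, pick $j\ne i$. The last display gives $L(x,w)[i/j]=\ell(x[i/j])=\ell(x)[i/j]$. Since $\su_{ij}\cy_ia=\cy_ia$, we get, for all $x$ and $w$,
\begin{equation}\label{eq:cyl}
\cy_ia\in L(x,w)\iff\cy_ia\in\ell(x).
\end{equation}
Suppose that $\cy_ia\in L(x,w)$. By \eqref{eq:cyl}, and \eqref{C} for $\ell$, we have $a\in\ell(x')$ for some $x'=x(i/v)$. By (b) and \eqref{eq:same} there is a $w'=w(i/n)$ with $L(x',w')=\ell(x')$, so $a\in L(x',w')$, as required. Conversely, suppose that $a\in L(x',w')$, where $(x',w')$ agrees with $(x,w)$ outside $i$. Then $\cy_ia$ belongs to $L(x',w')$, hence to $\ell(x')$ by \eqref{eq:cyl}, hence to $\ell(x)$ by \eqref{closed}, and hence to $L(x,w)$ by \eqref{eq:cyl}.
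\end{proof}

Theorem~\ref{thm:csp} now follows by a change of signature. If $\gA$ satisfies its conditions, then $\gA$ satisfies the axioms of the class $\FPA_\alpha$ of \cite[Definition 1]{ST}: those involving $\pe_{ij}$ are assumed, and the others hold in every representable algebra. By \cite[Theorem 1(i)]{ST}, every member of $\FPA_\alpha$ has an expansion by operations $\cy_{(\Gamma)}$ and $\su_\sigma$ that satisfies \eqref{P1}--\eqref{P4}, in which $\cy_{(\Gamma)}$ is the composite of the $\cy_i$ for $i\in\Gamma$, $\su_{[i/j]}=\su_{ij}$ and $\su_{[i,j]}=\pe_{ij}$. This expansion of $\gA$ is representable by Theorem~\ref{thm:main}, and therefore so is $\gA$. This is the only use we make of \cite{ST}.

\begin{remark}
A labelling that covers the labelling of an embedding again gives an embedding. So if $\gA$ satisfies \eqref{P1}--\eqref{P4} and its substitution-free reduct embeds into a single full set algebra, with base $U$, then $\gA$ also embeds into a single full set algebra. If $U$ is finite, the new base can be chosen with at most $\alpha\cdot\alpha!\cdot|U|$ elements. Indeed, a finite structure has no proper elementary extension, so Lemma~\ref{lem:sat} leaves $U$ unchanged. In the definition of $\ell$ in Section~\ref{sec:repl} it is enough to keep one $v\in V$ for each pair $(i,u)$ of Lemma~\ref{lem:onto}. Theorem~\ref{thm:perm} then multiplies the size of the base by $\alpha!$.
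\end{remark}

\appendix
\section{Two remarks on the axioms}

The examples below explain the form of \eqref{R4} and \eqref{T2}. They do not concern the statement of Theorem~\ref{thm:main}. Both have universe $\Sb({}^\alpha\{0,1\})$, with the usual Boolean operations and cylindrifications.

In \cite[Theorem 1.2]{AGN}, equation \eqref{R4} is required only for distinct $i,j,k$. Its instance $k=j$, which reads $\su_{ij}a=\su_{ij}\su_{ji}a$, cannot be omitted. Let $\su_{ii}$ be the identity, and let $\su_{ij}X=\{s:s(i/0)\in X\}$ for $i\ne j$. Then \eqref{R1}--\eqref{R3} hold, and so does \eqref{R4} for distinct indices. But for $i\neq j$ and $X=\{s:s_j=0\}$ we have $\su_{ij}X=X$, while $\su_{ij}\su_{ji}X$ is the unit. So this algebra is not representable.

In \cite[Theorem 1.3]{AGN}, the equation $\pe_{ij}\su_{ij}a=\su_{ji}\pe_{ij}a$ is displayed in place of \eqref{T2}, although the body of that paper works with \eqref{T2}, under the name (F9). The displayed equation is too weak. Let $\theta$ be the automorphism of the full set algebra induced by exchanging the points $0$ and $1$ of the base. Keep the usual $\su_{ij}$ and $\pe_{ii}$, and let $\pe_{ij}=\theta\circ\mathrm S_{[i,j]}$ for $i\ne j$. Since $\theta$ is an involution commuting with every $\mathrm S_\sigma$, both \eqref{T1} and the displayed equation hold. But $\pe_{ij}\su_{ji}X=-X\ne\su_{ij}X$ for the set $X$ above, so \eqref{T2} fails and the algebra is not representable.

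\begin{thebibliography}{99}

\bibitem{AGN} H.~Andr\'eka, Z.~Gyenis, I.~N\'emeti, \emph{Permutations, substitutions and finite axiomatizability}, arXiv:2512.12446.

\bibitem{ANT} H.~Andr\'eka, I.~N\'emeti, Zs.~Tuza, \emph{Transposition of variables is hard to describe}, arXiv:2409.04088.

\bibitem{BH} J.~Bulian, I.~Hodkinson, \emph{Bare canonicity of representable cylindric and polyadic algebras}, Annals of Pure and Applied Logic 164 (2013), 884--906; arXiv:1202.5961.

\bibitem{CK} C.~C.~Chang, H.~J.~Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{Gol} R.~Goldblatt, \emph{Varieties of complex algebras}, Annals of Pure and Applied Logic 44 (1989), 173--242.

\bibitem{HMT} L.~Henkin, J.~D.~Monk, A.~Tarski, \emph{Cylindric Algebras, Part II}, North-Holland, 1985.

\bibitem{HH} R.~Hirsch, I.~Hodkinson, \emph{Relation Algebras by Games}, North-Holland, 2002.

\bibitem{Hod} I.~Hodkinson, \emph{A construction of cylindric and polyadic algebras from atomic relation algebras}, Algebra Universalis 68 (2012), 257--285.

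\bibitem{How} J.~M.~Howie, \emph{The subsemigroup generated by the idempotents of a full transformation semigroup}, Journal of the London Mathematical Society 41 (1966), 707--716.

\bibitem{J69} J.~S.~Johnson, \emph{Nonfinitizability of classes of representable polyadic algebras}, Journal of Symbolic Logic 34 (1969), 344--352.

\bibitem{Pin} C.~Pinter, \emph{Cylindric algebras and algebras of substitutions}, Transactions of the American Mathematical Society 175 (1973), 167--179.

\bibitem{ST} I.~Sain, R.~J.~Thompson, \emph{Strictly finite schema axiomatization of quasi-polyadic algebras}, in: Algebraic Logic (H.~Andr\'eka, J.~D.~Monk, I.~N\'emeti, eds.), North-Holland, 1991, 539--571.

\end{thebibliography}

\end{document}
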